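\documentclass[12pt]{article}
\usepackage{amscd,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{problem}[lemma]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{construction}[lemma]{Construction}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\wt}{\widetilde}
\newcommand{\Ob}{\mathcal{O}b}
\newcommand{\wOb}{\wt{\Ob}}
\newcommand{\bu}{\bullet}
\newcommand{\bPhi}{\mathbf{\Phi}}

\begin{document}
\parskip=2mm

\begin{center}
{\bf\Large C-systems defined by universe categories:\\[1mm]
almost representations by unique factorization}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short construction of Voevodsky's ``almost representations'' $\mu_n$ and $\wt{\mu}_n$ of the presheaves $\Ob_n$ and $\wOb_n$, and a short proof of their transformation law under universe category functors. Both isomorphisms are written as explicit compositions in a graded category. Their bijectivity is then a unique factorization property, and their compatibility with substitution and with universe category functors are two instances of one commutation rule.
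\end{abstract}

\tableofcontents

\section{Introduction}

C-systems \cite{Vsub} are Voevodsky's reformulation of the contextual categories of Cartmell \cite{Cartmell}. A C-system carries presheaves $\Ob_n$ and $\wOb_n$, which describe types and terms depending on $n-1$ additional variables \cite{Vpi}. A universe category $(\C,p)$, where $p:\wt U\to U$, gives rise to a C-system $CC(\C,p)$ with a fully faithful functor $int$ to $\C$. A universe category functor $\bPhi=(\Phi,\phi,\wt\phi)$ gives rise to a homomorphism $H$ of these C-systems and to isomorphisms $\psi(\Gamma):int(H(\Gamma))\to\Phi(int(\Gamma))$, see \cite{Vuniv}.

As in those papers, $f\circ g$ means $f$ followed by $g$. We write $Yo$ for the Yoneda embedding and $int^{\circ}$ for the restriction of presheaves along $int$.

Suppose that the universe categories are locally cartesian closed and have binary products, and let $I_p$ be the polynomial functor of $p$. The main result of \cite{V} has two parts. The first is a construction, for all $n\ge1$, of isomorphisms
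$$\mu_n:\Ob_n\to int^{\circ}(Yo(I_p^{n-1}(U))),\qquad
\wt\mu_n:\wOb_n\to int^{\circ}(Yo(I_p^{n-1}(\wt U)))$$
under which $\partial:\wOb_n\to\Ob_n$ corresponds to $I_p^{n-1}(p)$. The second is a construction of morphisms $\chi_n(Y):\Phi(I_p^n(Y))\to I_{p'}^n(\Phi(Y))$, natural in $Y$, such that
$$\mu_n(H(T))=\psi(\Gamma)\circ\Phi(\mu_n(T))\circ\chi_{n-1}(U)\circ I_{p'}^{n-1}(\phi)$$
for $T\in\Ob_n(\Gamma)$, and likewise for $\wt\mu_n$. Here $\Phi$ need not preserve products or internal homs. We reprove both parts under the same hypotheses.

In Section \ref{s.graded} we regard a morphism $X\to I_p^n(Y)$ as a morphism of degree $n$ from $X$ to $Y$. These morphisms form a category, with composition denoted by $\bu$. In Section \ref{s.squares} we attach to each pullback $S$ of $p$, with projection $E\to X$, a morphism $v_S$ of degree $1$ in the opposite direction, from $X$ to $E$. For a morphism of pullbacks $(a,b):S'\to S$ we prove the commutation rule
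$$a\bu v_S=v_{S'}\bu b.$$
Writing $v_F$ for the morphism attached to the canonical pullback along $F$, we define in Section \ref{s.mu}
$$\mu_n(\Gamma,F_1,\dots,F_n)=v_{F_1}\bu\dots\bu v_{F_{n-1}}\bu F_n.$$
This is a bijection because each morphism of degree $n-1$ from $int(\Gamma)$ to $U$ has exactly one such factorization. It is natural in $\Gamma$ because the rule carries a substitution from the left end of the expression to the right end. In Section \ref{s.chi} we extend $\Phi$ to morphisms of all degrees so that $v_S$ goes to $v_{\bPhi(S)}$. In Section \ref{s.H} the same rule carries $\psi$ from the left end to the right end, and this proves the transformation law.

The proof in \cite{V} assembles $\mu_n$ and $\wt\mu_n$ from two functors on presheaves, $Sig$ and $D_p$, and from isomorphisms $S\Ob_n$, $S\wOb_n$, $SD_p$, $u_n$, $\wt u_n$ and $\eta_n$. It then introduces transformations $\Phi D$, $D^n_{\bPhi}$ and $\bPhi^n$ and proves transformation laws first for $u_n$ and $\wt u_n$, then for $\eta_n$, and finally for $\mu_n$ and $\wt\mu_n$. We need none of these intermediate stages, for two reasons. First, the graded category replaces the recursive definition of $\mu_n$ by a composition, and compatibilities can be checked on one factor. Second, we admit all pullbacks of $p$. The canonical ones, those of the locally cartesian closed structure and the images under $\Phi$ are treated alike, so no comparison isomorphisms between them enter the formulas.

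Several ingredients are known. Lemma \ref{l.univ} is the universal property of a partial product \cite{DT}. Awodey \cite[Sec.~2]{Awodey} uses it to classify types and terms in a once extended context of a natural model, which is the counterpart of the first part of the result for $n=2$. For polynomial functors of universes under weaker hypotheses see \cite{HX}, and for the action of functors on categories of polynomials see \cite[Sec.~3.4]{SS}. The $v_S$ are generic morphisms of the kind studied by Weber \cite{Weber}, and $\chi_1$ is obtained by the usual construction of a mate \cite{KS}. The formula for $\bu$ is the one used for orbit categories \cite{Keller}. Voevodsky himself anticipated such a graded category in a remark in \cite[Sec.~2.2]{V}, but did not construct or use it there. Our contribution is to derive the whole result from the factorization and the commutation rule in this category.

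From earlier work we take only what the statement presupposes, namely the C-system $CC(\C,p)$, its presheaves, and the pair $(H,\psi)$. Their definitions are recalled below. Sections \ref{s.presheaves} and \ref{s.functoriality} use no result of \cite{V}, and they do not use choice or excluded middle. We keep the Problem--Construction format of that paper. Since applications such as \cite{VpiII} refer to the particular morphisms constructed there, we check in the Appendix that ours are the same.

\section{Almost representations of $\Ob_n$ and $\wOb_n$}
\label{s.presheaves}

Let $\C$ be a category with a final object $pt$ and a universe, that is, a morphism $p:\wt U\to U$ with a chosen (``canonical'') pullback along every $F:X\to U$. We assume given binary products in $\C$ and a locally cartesian closed structure, that is, binary products and internal homs in every slice of $\C$. The functor $I=I_p:\C\to\C$ is defined on objects and morphisms by
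$$I(Y)=\underline{Hom}_U((\wt U,p),(U\times Y,pr_1)),\qquad
I(y)=\underline{Hom}_U((\wt U,p),Id_U\times y).$$

\subsection{Category $\C_*$ and the $\bu$-notation}
\label{s.graded}

A \emph{morphism of degree $n$ from $X$ to $Y$} is a morphism $X\to I^n(Y)$ of $\C$. If $f$ has degree $n$ from $X$ to $Y$ and $g$ has degree $m$ from $Y$ to $Z$, then
$$f\bu g=f\circ I^n(g)$$
has degree $n+m$ from $X$ to $Z$. Both ways of bracketing $f\bu g\bu h$ give $f\circ I^n(g)\circ I^{n+m}(h)$, and the identities of degree $0$ are units. We obtain a category $\C_*$ with morphism sets $\coprod_{n\ge0}Mor_{\C}(X,I^n(Y))$.

A morphism of $\C$ is given degree $0$ unless we specify otherwise. If $f$ has degree $0$ then $f\bu g=f\circ g$. Note that $f\bu g$, as a morphism of $\C$, does not depend on the degree assigned to $g$.

\subsection{Pullbacks of $p$ and morphisms $v_S$}
\label{s.squares}

\begin{definition}
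A \emph{$p$-square} $S$ is any pullback in $\C$ of the form
$$\begin{CD}
E_S @>{Q_S}>> \wt U\\
@V{p_S}VV @VV{p}V\\
X_S @>{F_S}>> U
\end{CD}$$
A morphism $(a,b):S'\to S$ consists of $a:X_{S'}\to X_S$ and $b:E_{S'}\to E_S$ such that
$$a\circ F_S=F_{S'},\qquad b\circ Q_S=Q_{S'},\qquad b\circ p_S=p_{S'}\circ a.$$
Morphisms are composed componentwise.
\end{definition}

Since $S$ is a pullback, each $a$ with $a\circ F_S=F_{S'}$ extends to exactly one morphism $(a,b):S'\to S$. In particular, two $p$-squares with the same lower side are isomorphic.

We write $S(F)$ for the canonical square of $F:X\to U$. Its other two sides are $p_F:(X;F)\to X$ and $Q(F):(X;F)\to\wt U$. The extension of $f:X'\to X$ to canonical squares is written
\begin{equation}\label{e.Q}
(f,Q(f,F)):S(f\circ F)\to S(F).
\end{equation}

For $Y\in\C$ let $R(Y)$ be the $p$-square formed by the product $I(Y)\times_U\wt U$ in $\C/U$, so that $X_{R(Y)}=I(Y)$. Let
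$$e_Y=ev\circ pr_2:E_{R(Y)}\to U\times Y\to Y,$$
where $ev$ is the evaluation. A morphism $y:Y\to Y'$ gives a morphism $R(y)=(I(y),I(y)\times_U Id):R(Y)\to R(Y')$, and by the naturality of evaluation
\begin{equation}\label{e.ev}
(I(y)\times_U Id)\circ e_{Y'}=e_Y\circ y.
\end{equation}

\begin{lemma}\label{l.univ}
For a $p$-square $S$ and $g:E_S\to Y$ there is exactly one morphism $(a,b):S\to R(Y)$ such that $b\circ e_Y=g$.
\end{lemma}
\begin{proof}
The square $S$ makes $E_S$ a product of $(X_S,F_S)$ and $(\wt U,p)$ in $\C/U$. The morphisms $S\to R(Y)$ are the pairs $(a,a\times_U Id)$ where $a:X_S\to I(Y)$ is over $U$. By the definition of the internal hom, $a\mapsto(a\times_U Id)\circ ev$ is a bijection from such $a$ to the morphisms $E_S\to U\times Y$ over $U$. (The definition requires this for the chosen product diagram, and any other is isomorphic to it.) Composition with $pr_2$ is a bijection from the latter morphisms to $Mor_{\C}(E_S,Y)$.
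\end{proof}

Let $(v_S,w_S):S\to R(E_S)$ be the morphism with $w_S\circ e_{E_S}=Id$. We regard
$$v_S:X_S\to I(E_S)$$
as a morphism of degree $1$ from $X_S$ to $E_S$, and abbreviate $v_{S(F)}$ to $v_F$.

\begin{lemma}\label{l.v}
The morphisms $v_S$ have the following properties.
\begin{enumerate}
\item For $(a,b):S\to R(Y)$ one has $a=v_S\bu(b\circ e_Y)$.
\item For $(a,b):S'\to S$ one has $a\bu v_S=v_{S'}\bu b$.
\item A morphism of degree $n+1$ from $X$ to $Y$ equals $v_F\bu g$ for exactly one pair $(F,g)$, where $F:X\to U$ and $g$ has degree $n$ from $(X;F)$ to $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $g=b\circ e_Y$ and consider $(v_S,w_S)\circ R(g):S\to R(Y)$. By (\ref{e.ev}), its second component followed by $e_Y$ is $w_S\circ e_{E_S}\circ g=g$. By Lemma \ref{l.univ} this morphism is $(a,b)$, so $a=v_S\circ I(g)$.

(2) Apply (1) to $(a\circ v_S,b\circ w_S):S'\to R(E_S)$.

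(3) Replacing $Y$ by $I^n(Y)$ we may assume that $n=0$. By Lemma \ref{l.univ}, the pairs $(F,g)$ correspond bijectively to the triples $(F,a,b)$ where $(a,b):S(F)\to R(Y)$, and $a=v_F\bu g$ by (1). Each $a:X\to I(Y)$ occurs in exactly one triple, since $F$ must be $a\circ F_{R(Y)}$, and for this $F$ the extension $b$ exists and is unique.
\end{proof}

Suppose that $(a_{i-1},a_i):S'_i\to S_i$ are morphisms of $p$-squares for $i=1,\dots,k$. In particular, $E_{S_i}=X_{S_{i+1}}$ and $E_{S'_i}=X_{S'_{i+1}}$ for $i<k$. Then $k$ applications of Lemma \ref{l.v}(2) give
\begin{equation}\label{e.rule}
a_0\bu v_{S_1}\bu\dots\bu v_{S_k}=v_{S'_1}\bu\dots\bu v_{S'_k}\bu a_k.
\end{equation}

\subsection{Isomorphisms $\mu_n$ and $\wt\mu_n$}
\label{s.mu}

We recall the definitions from \cite[Sec.~2]{Vuniv} and \cite[Secs.~2, 3]{Vpi}. An object of $CC(\C,p)$ is a finite sequence, built as follows. The empty sequence is an object and $int$ of it is $pt$. If $\Delta$ is an object and $F:int(\Delta)\to U$, then $(\Delta,F)$ is an object and $int(\Delta,F)=(int(\Delta);F)$. Morphisms $\Gamma'\to\Gamma$ are given by morphisms $int(\Gamma')\to int(\Gamma)$ of $\C$, and we do not write $int$ on morphisms.

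The set $\Ob_n(\Gamma)$ consists of the objects $(\Gamma,F_1,\dots,F_n)$. For $n\ge1$, an element of $\wOb_n(\Gamma)$ is a morphism $o:\Delta\to T$ such that $T=(\Delta,F)\in\Ob_n(\Gamma)$ and $o\circ p_F=Id$. One puts $\partial(o)=T$.

For $f:\Gamma'\to\Gamma$ and $T\in\Ob_n(\Gamma)$, the object $f^*(T)\in\Ob_n(\Gamma')$ and the morphism $q(f,T):f^*(T)\to T$ are defined by $f^*(\Gamma)=\Gamma'$, $q(f,\Gamma)=f$ and, for $T=(\Delta,F)$ with $n\ge1$,
\begin{equation}\label{e.substT}
f^*(T)=(f^*(\Delta),q(f,\Delta)\circ F),\qquad q(f,T)=Q(q(f,\Delta),F).
\end{equation}
For $o$ as above, $f^*(o):f^*(\Delta)\to f^*(T)$ is the unique section of the projection such that
\begin{equation}\label{e.substo}
f^*(o)\circ q(f,T)=q(f,\Delta)\circ o.
\end{equation}
The operations $f^*$ make $\Ob_n$ and $\wOb_n$ into presheaves.

For $\Delta=(\Gamma,F_1,\dots,F_k)$ put
$$v(\Gamma,\Delta)=v_{F_1}\bu\dots\bu v_{F_k}.$$
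This is a morphism of degree $k$ from $int(\Gamma)$ to $int(\Delta)$, the identity if $k=0$.

\begin{problem}\label{p.mu}
For $n\ge1$, to construct isomorphisms of presheaves on $CC(\C,p)$
$$\mu_n:\Ob_n\to int^{\circ}(Yo(I^{n-1}(U))),\qquad
\wt\mu_n:\wOb_n\to int^{\circ}(Yo(I^{n-1}(\wt U)))$$
such that $\mu_n(\partial(o))=\wt\mu_n(o)\circ I^{n-1}(p)$ for all $\Gamma$ and all $o\in\wOb_n(\Gamma)$.
\end{problem}

\begin{construction}\label{c.mu}
For $T=(\Delta,F)\in\Ob_n(\Gamma)$ and $o\in\wOb_n(\Gamma)$ with $\partial(o)=T$ set
\begin{equation}\label{e.mu}
\mu_n(T)=v(\Gamma,\Delta)\bu F,\qquad
\wt\mu_n(o)=v(\Gamma,\Delta)\bu(o\circ Q(F)).
\end{equation}

\emph{Compatibility with $\partial$.} We have
\begin{equation}\label{e.bd}
o\circ Q(F)\circ p=o\circ p_F\circ F=F.
\end{equation}
Hence $\wt\mu_n(o)\bu p=\mu_n(T)$, which is the required equality.

\emph{Bijectivity.} By Lemma \ref{l.v}(3), applied $n-1$ times, a morphism of degree $n-1$ from $int(\Gamma)$ to $Y$ equals $v(\Gamma,\Delta)\bu g$ for exactly one pair $(\Delta,g)$ with $\Delta\in\Ob_{n-1}(\Gamma)$ and $g:int(\Delta)\to Y$. For $Y=U$ these pairs are the elements of $\Ob_n(\Gamma)$. For $Y=\wt U$ each pair is $(\Delta,o\circ Q(F))$ for exactly one $o\in\wOb_n(\Gamma)$. Indeed, (\ref{e.bd}) forces $F=g\circ p$, and since $S(F)$ is a pullback there is then exactly one $o$ with $o\circ p_F=Id$ and $o\circ Q(F)=g$.

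\emph{Naturality.} Let $f:\Gamma'\to\Gamma$ and $q=q(f,\Delta)$. In both cases $f^*$ replaces the pair $(\Delta,g)$ by $(f^*(\Delta),q\circ g)$. For $T$ this is (\ref{e.substT}). For $o$ we have, by (\ref{e.Q}), (\ref{e.substT}) and (\ref{e.substo}),
$$f^*(o)\circ Q(q\circ F)=f^*(o)\circ q(f,T)\circ Q(F)=q\circ o\circ Q(F).$$
The recursion (\ref{e.substT}) leads from $f$ to $q$ through $n-1$ morphisms of $p$-squares of the form (\ref{e.Q}). Applying (\ref{e.rule}) to them we get
$$f\bu v(\Gamma,\Delta)\bu g=v(\Gamma',f^*(\Delta))\bu(q\circ g).$$
Thus $f\circ\mu_n(T)=\mu_n(f^*(T))$ and $f\circ\wt\mu_n(o)=\wt\mu_n(f^*(o))$, and the construction is complete.
\end{construction}

\section{Functoriality}
\label{s.functoriality}

Let $(\C',p')$, where $p':\wt U'\to U'$, be a second universe category with the structures listed at the start of Section \ref{s.presheaves}. We write $J=I_{p'}$ and use the rest of the notation for both categories.

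Let $\bPhi=(\Phi,\phi,\wt\phi)$ be a universe category functor from $(\C,p)$ to $(\C',p')$. This means that $\Phi:\C\to\C'$ sends $pt$ to a final object and the canonical squares to pullbacks, and that
\begin{equation}\label{e.phi}
\begin{CD}
\Phi(\wt U) @>{\wt\phi}>> \wt U'\\
@V{\Phi(p)}VV @VV{p'}V\\
\Phi(U) @>{\phi}>> U'
\end{CD}
\end{equation}
is a pullback. Nothing else is required of $\Phi$.

\subsection{Universe category functors and morphisms $\chi_n$}
\label{s.chi}

A $p$-square $S$ is isomorphic to $S(F_S)$, so its image under $\Phi$ is a pullback. Pasting this image with (\ref{e.phi}) gives a $p'$-square $\bPhi(S)$ with sides $\Phi(p_S)$, $\Phi(F_S)\circ\phi$ and $\Phi(Q_S)\circ\wt\phi$. A morphism $(a,b):S'\to S$ gives a morphism $(\Phi(a),\Phi(b)):\bPhi(S')\to\bPhi(S)$.

\begin{problem}\label{p.chi}
To construct, for $n\ge0$, morphisms $\chi_n(Y):\Phi(I^n(Y))\to J^n(\Phi(Y))$, natural in $Y$ and with $\chi_0=Id$, that have the following property. For $g$ of degree $n$ from $X$ to $Y$ let
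$$\Phi_*(g)=\Phi(g)\circ\chi_n(Y),$$
a morphism of degree $n$ from $\Phi(X)$ to $\Phi(Y)$. Then for every $p$-square $S$ with $E_S=X$ one has
\begin{equation}\label{e.Phiv}
\Phi_*(v_S\bu g)=v_{\bPhi(S)}\bu\Phi_*(g).
\end{equation}
\end{problem}

\begin{construction}\label{c.chi}
Put $\chi(Y)=v_{\bPhi(R(Y))}\bu\Phi(e_Y):\Phi(I(Y))\to J(\Phi(Y))$ and define
$$\chi_0(Y)=Id,\qquad \chi_{n+1}(Y)=\chi(I^n(Y))\circ J(\chi_n(Y)).$$
For any $(a,b):S\to R(Z)$, Lemma \ref{l.v}(2) applied to $(\Phi(a),\Phi(b))$ gives
\begin{equation}\label{e.chi}
\Phi(a)\circ\chi(Z)=v_{\bPhi(S)}\bu\Phi(b\circ e_Z).
\end{equation}

First take $(a,b)=R(y)$, where $y:Y\to Z$. By (\ref{e.ev}),
$$\Phi(I(y))\circ\chi(Z)=v_{\bPhi(R(Y))}\bu\Phi(e_Y)\bu\Phi(y)=\chi(Y)\circ J(\Phi(y)).$$
So $\chi$ is natural, and each $\chi_n$ is natural as a composition of natural transformations.

Next take $Z=I^n(Y)$ and let $(a,b)$ be the morphism of Lemma \ref{l.univ} with $b\circ e_Z=g$. By Lemma \ref{l.v}(1) we have $a=v_S\bu g$, so (\ref{e.chi}) reads
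$$\Phi(v_S\bu g)\circ\chi(I^n(Y))=v_{\bPhi(S)}\circ J(\Phi(g)).$$
Composing both sides with $J(\chi_n(Y))$ we obtain (\ref{e.Phiv}).
\end{construction}

\subsection{The transformation law for $\mu_n$ and $\wt\mu_n$}
\label{s.H}

The homomorphism $H:CC(\C,p)\to CC(\C',p')$ and the isomorphisms $\psi(\Delta):int(H(\Delta))\to\Phi(int(\Delta))$ of \cite[Construction~4.7]{Vuniv} are defined together by recursion. The empty sequence goes to the empty sequence, and its $\psi$ is the unique morphism $pt'\to\Phi(pt)$. For $T=(\Delta,F)$ one sets
$$H(T)=(H(\Delta),F'),\qquad F'=\psi(\Delta)\circ\Phi(F)\circ\phi,$$
and $\psi(T)$ is determined by the condition that
\begin{equation}\label{e.psi}
(\psi(\Delta),\psi(T)):S(F')\to\bPhi(S(F))
\end{equation}
is a morphism of $p'$-squares. For $f:\Gamma'\to\Gamma$ the morphism $H(f)$ is determined by
\begin{equation}\label{e.Hf}
H(f)\circ\psi(\Gamma)=\psi(\Gamma')\circ\Phi(f).
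\end{equation}

Put $\xi_n=\chi_n(U)\circ J^n(\phi)$ and $\wt\xi_n=\chi_n(\wt U)\circ J^n(\wt\phi)$. Then $\xi_0=\phi$ and $\wt\xi_0=\wt\phi$. The commutativity of (\ref{e.phi}) and the naturality of $\chi_n$ give $\wt\xi_n\circ J^n(p')=\Phi(I^n(p))\circ\xi_n$.

\begin{lemma}\label{l.main}
For $n\ge1$, $T\in\Ob_n(\Gamma)$ and $o\in\wOb_n(\Gamma)$ one has
\begin{align*}
\mu_n(H(T))&=\psi(\Gamma)\circ\Phi(\mu_n(T))\circ\xi_{n-1},\\
\wt\mu_n(H(o))&=\psi(\Gamma)\circ\Phi(\wt\mu_n(o))\circ\wt\xi_{n-1}.
\end{align*}
\end{lemma}
\begin{proof}
For $\Delta=(\Gamma,F_1,\dots,F_{n-1})$ and $g:int(\Delta)\to Y$ we have
\begin{equation}\label{e.main}
\begin{split}
\psi(\Gamma)\bu\Phi_*(v(\Gamma,\Delta)\bu g)
&=\psi(\Gamma)\bu v_{\bPhi(S(F_1))}\bu\dots\bu v_{\bPhi(S(F_{n-1}))}\bu\Phi(g)\\
&=v(H(\Gamma),H(\Delta))\bu(\psi(\Delta)\circ\Phi(g)).
\end{split}
\end{equation}
The first step uses (\ref{e.Phiv}) once for each factor. The second is (\ref{e.rule}) for the morphisms (\ref{e.psi}).

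Let $T=(\Delta,F)$. Take $g=F$ in (\ref{e.main}) and apply $(-)\bu\phi$. The left side becomes $\psi(\Gamma)\circ\Phi(\mu_n(T))\circ\xi_{n-1}$. The right side becomes $v(H(\Gamma),H(\Delta))\bu F'$, which is $\mu_n(H(T))$.

Now let $\partial(o)=T=(\Delta,F)$. Take $g=o\circ Q(F)$ and apply $(-)\bu\wt\phi$. The left side becomes $\psi(\Gamma)\circ\Phi(\wt\mu_n(o))\circ\wt\xi_{n-1}$. The right side becomes $\wt\mu_n(H(o))$, because by (\ref{e.Hf}) and (\ref{e.psi})
\begin{align*}
\psi(\Delta)\circ\Phi(o)\circ\Phi(Q(F))\circ\wt\phi
&=H(o)\circ\psi(T)\circ\Phi(Q(F))\circ\wt\phi\\
&=H(o)\circ Q(F').\qedhere
\end{align*}
\end{proof}

Constructions \ref{c.mu} and \ref{c.chi} and Lemma \ref{l.main} establish both parts of the result stated in the Introduction.

\section{Appendix: comparison with the original constructions}

Nothing above depends on this appendix. We unfold the definitions of \cite{V} to show that they give the same $\mu_n$, $\wt\mu_n$ and $\chi_n$, and hence the same $\xi_n$ and $\wt\xi_n$.

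The sets $D_p^n(X,Y)$ of \cite[Sec.~2.2]{V} satisfy
$$D_p^0(X,Y)=Mor_{\C}(X,Y),\qquad D_p^{n+1}(X,Y)=\coprod_{F:X\to U}D_p^n((X;F),Y),$$
so their elements are lists $(F_1,\dots,F_n,g)$. The bijections $\eta_n:D_p^n(X,Y)\to Mor_{\C}(X,I^n(Y))$ of \cite[Sec.~2.6]{V} are natural in $X$ and are given by $\eta_0=Id$, $\eta_{n+1}(F,d)=\eta_1(F,\eta_n(d))$ and
$$\eta_1^{-1}(a)=(a\circ F_{R(Y)},\ Q(a,F_{R(Y)})\circ\iota\circ e_Y),$$
where $(Id,\iota):S(F_{R(Y)})\to R(Y)$. Lemma \ref{l.v}(1), applied to the morphism $(a,Q(a,F_{R(Y)})\circ\iota)$, shows that $\eta_1(F,g)=v_F\bu g$. Therefore
$$\eta_n(F_1,\dots,F_n,g)=v_{F_1}\bu\dots\bu v_{F_n}\bu g.$$
For $\partial(o)=T=(\Gamma,F_1,\dots,F_n)$, the morphisms $\mu_n(T)$ and $\wt\mu_n(o)$ of \cite{V} are the values of $\eta_{n-1}$ on the lists
$$u_n(T)=(F_1,\dots,F_n),\qquad \wt u_n(o)=(F_1,\dots,F_{n-1},o\circ Q(F_n)),$$
and the first formula holds for every $T\in\Ob_n(\Gamma)$. These values are (\ref{e.mu}).

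The functions $\bPhi^n:D_p^n(X,Y)\to D_{p'}^n(\Phi(X),\Phi(Y))$ of \cite[Sec.~3.1]{V} satisfy
$$\bPhi^0=\Phi,\qquad \bPhi^{n+1}(F,d)=(\Phi(F)\circ\phi,\ \kappa\circ\bPhi^n(d)),$$
where $(Id,\kappa):S(\Phi(F)\circ\phi)\to\bPhi(S(F))$ and $\kappa\circ(-)$ is restriction along $\kappa$. We claim that $\eta_n(\bPhi^n(d))=\Phi_*(\eta_n(d))$. For $n=0$ both sides are $\Phi(d)$. If the claim holds for $n$, then by the naturality of $\eta_n$, Lemma \ref{l.v}(2) and (\ref{e.Phiv}),
\begin{align*}
\eta_{n+1}(\bPhi^{n+1}(F,d))&=v_{\Phi(F)\circ\phi}\bu\kappa\bu\Phi_*(\eta_n(d))\\
&=v_{\bPhi(S(F))}\bu\Phi_*(\eta_n(d))=\Phi_*(\eta_{n+1}(F,d)).
\end{align*}
In \cite[Sec.~3.3]{V} the morphism $\chi_n(Y)$ is defined as $\eta_n(\bPhi^n(\eta_n^{-1}(Id_{I^n(Y)})))$. By the claim this is $\Phi_*(Id_{I^n(Y)})$, where the identity is taken with degree $n$. It is therefore the $\chi_n(Y)$ of Construction \ref{c.chi}.

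\begin{remark}
The definition in Section \ref{s.graded} makes sense for any endofunctor. For an arbitrary universe category, apply it to the endofunctor $D_p$ of $PreShv(\C)$ from \cite[Sec.~2.2]{V} and take the full subcategory on the objects $Yo(X)$. Since $D_p^n(X,Y)=D_p^n(Yo(Y))(X)$, the Yoneda lemma identifies its morphism sets with $\coprod_{n\ge0}D_p^n(X,Y)$. This gives the category anticipated there, with no locally cartesian closed structure needed.
\end{remark}

\end{document}
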